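\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\Alt}{\mathop{\rm Alt}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}{Definition}

\begin{document}
\title{Free products and free groups generated by\\ automata of Bellaterra and Aleshin type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture that every nontrivial automaton of the
Bellaterra family generates a free product of groups of order 2, and
we show that complementing its output gives an automaton generating a
free group. More generally, the whole family generates a free product
of elementary abelian 2-groups.
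\end{abstract}

\section*{Introduction}
The states of a finite invertible automaton over an alphabet $X$ are
automorphisms of the rooted tree $X^*$, and the group they generate is
called an automaton group. Free groups and free products were slow to
appear in this class. Aleshin~\cite{Al} proposed automata for a free
group in 1983, but the first automaton groups proved to be free
non-abelian are those of Glasner and Mozes~\cite{GM}. Later
M.~Vorobets and Y.~Vorobets~\cite{VV1} showed that Aleshin's 3-state
automaton generates a free group of rank 3. Complementing its output
gives the Bellaterra automaton, which by a theorem of Muntyan and
Savchuk generates $C_2*C_2*C_2$ (see~\cite{Ne}). Here $C_n$ is the
cyclic group of order $n$.

Each of these two automata is the first member of a family. Let
$X=\{0,1\}$ and let $\sigma$ be the transposition of $X$. We write
$g=(g_0,g_1)\sigma^e$ if $g(iw)=\sigma^e(i)g_i(w)$ for all $i\in X$
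and $w\in X^*$. For $m\ge1$ put $Q_m=\{a,b,q_0,\dots,q_{m-1}\}$ and
$c=q_0$. A vector $\eps=(\eps_0,\dots,\eps_{m-1})\in(\Z/2)^m$
determines an automaton $\B_\eps$ with $m+2$ states $x_\eps$,
$x\in Q_m$:
\begin{equation}\label{eq_family}
\begin{array}{lcl}
a_\eps&=&(c_\eps,b_\eps),\\
b_\eps&=&(b_\eps,c_\eps),\\
q_{i,\eps}&=&(q_{i+1,\eps},q_{i+1,\eps})\sigma^{\eps_i},\quad 0\le i\le m-2,\\
q_{m-1,\eps}&=&(a_\eps,a_\eps)\sigma^{\eps_{m-1}}.
\end{array}
\end{equation}
Let $\A_\eps$ be the automaton with the same transitions and the
opposite output. Its states are the transformations $hx_\eps$, where
$h=(h,h)\sigma$. We write vectors as binary strings, so that $\B_1$
and $\A_1$ are the Bellaterra and Aleshin automata. For $\eps=0$ all
states of $\B_\eps$ are trivial.

Savchuk and Y.~Vorobets~\cite{SV} state the conjecture that $\B_\eps$
generates the free product of groups of order 2 for every $\eps\ne0$.
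Three cases are known. M.~Vorobets and Y.~Vorobets~\cite{VV2} treated
the vectors $11\dots1$ of odd length, as well as disjoint unions of
the corresponding automata. Together with Steinberg~\cite{SVV} they
treated vectors of even length with an odd number of ones. Both papers
also obtain free groups from the automata $\A_\eps$. Finally,
\cite{SV} proves the conjecture when $m\ge2$ and
$\eps_0=\eps_{m-1}=1$, and leaves open whether the corresponding
$\A_\eps$ generate free groups. We know of no later progress. For
example, these results cover neither $\B_{0110}$ nor $\A_{11}$. We
settle both problems.

\begin{theorem}\label{thm_single}
Let $m\ge1$ and let $\eps\in(\Z/2)^m$ be nonzero. Then $\B_\eps$
generates the free product of $m+2$ groups of order $2$, and the
states of $\A_\eps$ freely generate a free group of rank $m+2$.
\end{theorem}

In fact we find all relations between the states of all these
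automata. If $\eps$ and $\delta$ have the same length $m$, then the
products $x_\eps x_\delta$ satisfy the recursion~\eqref{eq_family} for
$\eps+\delta$. Hence $x_\eps x_\delta=x_{\eps+\delta}$, and
$E_{m,x}=\{x_\eps:\eps\in(\Z/2)^m\}$ is a group.

\begin{theorem}\label{thm_all}
Each $E_{m,x}$ is isomorphic to $C_2^m$. The group generated by
$\langle h\rangle$ and all the groups $E_{m,x}$, where $m\ge1$ and
$x\in Q_m$, is their free product.
\end{theorem}

In particular, Theorem~\ref{thm_single} extends to a disjoint union of
automata with nonzero vectors exactly when these vectors have pairwise
different lengths.

Like \cite{VV1,VV2,SVV,SV}, we work with the group generated by the
dual automaton. Those papers show that it is transitive on the reduced
words of a given pattern. For the whole family this is false (see the
remark after Lemma~\ref{lem_transport}). Instead we follow a single
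word letter by letter and carry along it a subnormal subgroup of a
stabilizer. Commutators of elements of coprime orders show that this
subgroup keeps acting nontrivially. The use of subnormality along a
path is borrowed from the Thompson--Wielandt theory of vertex
stabilizers, which also underlies the work of Burger and
Mozes~\cite{BM} on groups acting on trees. The proof uses none of the
earlier freeness theorems and no computer calculations.

Section~\ref{sec_prelim} contains definitions and general facts.
Section~\ref{sec_small} contains explicit computations, mostly for the
automata with three and four states. Both theorems are proved in
Section~\ref{sec_family}.

\section{Preliminaries}\label{sec_prelim}

We compose transformations from right to left and put
$[g,k]=gkg^{-1}k^{-1}$. The \emph{section} $g|_u$ of a tree
automorphism $g$ at a word $u$ is defined by $g(uv)=g(u)g|_u(v)$. We
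constantly use the rule $(fg)|_u=f|_{g(u)}\,g|_u$ and its consequence
\begin{equation}\label{eq_conj}
(\gamma g\gamma^{-1})|_{\gamma(u)}=\gamma|_u\;g|_u\;(\gamma|_u)^{-1}
\qquad\text{if }g(u)=u.
\end{equation}

Fix $M\ge3$. Let $Y$ be the alphabet consisting of $h$ and of the
symbols $x_\eps$, where $1\le m\le M$, $x\in Q_m$ and
$0\ne\eps\in(\Z/2)^m$. A word over $Y$ acts on $X^*$, its first letter
being applied first.

\begin{defin}
The letter $x_\eps$ has \emph{base} $x$, and its \emph{size} is the
length of $\eps$. A word over $Y$ is \emph{reduced} if it contains
neither $hh$ nor two adjacent letters with the same base and the same
size. The \emph{depth} of a word is the number of its letters other
than $h$.
\end{defin}

Define an additive function $\chi\colon Y^*\to\Z/2$ by $\chi(h)=1$,
$\chi(a_\eps)=\chi(b_\eps)=0$ and $\chi(q_{i,\eps})=\eps_i$. Then a
word $w$ acts on $X$ as $\sigma^{\chi(w)}$.

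\begin{defin}
The \emph{dual group} $\Gamma$ is the group of automorphisms of $Y^*$
generated by the two states $D_0,D_1$ of the dual automaton. They are
given by
\[D_i(yu)=y|_i\;D_{i+\chi(y)}(u),\qquad y\in Y,\ u\in Y^*,\]
where $y|_i$ is the state reached from $y$ on input $i$.
\end{defin}

The group $\Gamma$ contains all sections of its elements. Each
$g\in\Gamma$ fixes the letter $h$. It acts on the letters of size $m$
by applying to the base a permutation $\pi_m(g)\in\Sym(Q_m)$, which
does not depend on $\eps$. We have
\begin{equation}\label{eq_D}
\pi_m(D_0)=(a\,q_0\dots q_{m-1}),\qquad
\pi_m(D_1)=\pi_m(D_0)(a\,b)=(b\,c)\pi_m(D_0).
\end{equation}
In particular $\pi_m$ is onto. We denote the stabilizer of a word $u$
by $\Gamma_u$.

\begin{lemma}\label{lem_rev}
The group $\Gamma$ preserves the set of reduced words. For each
$y\in Y$ the map $g\mapsto g|_y$ is an automorphism of $\Gamma_y$
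equal to its own inverse.
\end{lemma}

\begin{proof}
The identities $g(yy)=g(y)g(y)$ and $g|_{yy}=g$, $y\in Y$, hold for
$D_0$ and $D_1$. They pass to products and inverses. The first one
says that $g|_y(y)=g(y)$, and both claims follow.
\end{proof}

Thus $\pi'_m(g)=\pi_m(g|_h)$ defines a second homomorphism of $\Gamma$
onto $\Sym(Q_m)$. Let $N$ be the intersection of the kernels of all
$\pi_m$ and $\pi'_m$, $m\le M$. Note that $N|_h=N$. More generally,
let $N_j$ be the pointwise stabilizer of the words of depth at most
$j$. It is a normal subgroup of finite index, $N_1=N$, and $g\in N_j$
if and only if $g|_u\in N$ for all words $u$ of depth less than $j$.

The following is a form of the triviality criterion of~\cite{VV1}.

\begin{prop}\label{prop_crit}
If $w\in Y^*$ acts trivially on $X^*$, then $g|_w=g$ for all
$g\in\Gamma$.
\end{prop}

\begin{proof}
The word $D_i(w)$ represents the section of $w$ at $i$. The
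$\Gamma$-orbit of $w$ is finite, so it is also the orbit under the
semigroup generated by $D_0$ and $D_1$. Hence every word $u$ in it
acts trivially on $X^*$. In particular $\chi(u)=0$, so that
$D_i|_u=D_i$. Now apply the rule for sections of products.
\end{proof}

We recall some facts on finite groups. Suppose that a subgroup of a
direct product of non-abelian simple groups projects onto every
factor. Then it is itself a direct product of non-abelian simple
groups, and it is the whole product if the projections have pairwise
different kernels. A subnormal subgroup of such a product is a product
of some of the factors. A subnormal subgroup of $\Alt(\Omega)$ or
$\Sym(\Omega)$ contains $\Alt(\Omega)$ if it is nontrivial and
$|\Omega|\ge5$, or if it has an element of order 3 and $|\Omega|\le4$.

\begin{lemma}\label{lem_subnormal}
Let $A$ be a normal and $J$ a subnormal subgroup of a finite group
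$H$, and let $k\in J$. Suppose that $A$ is a direct product of
non-abelian simple groups, or is abelian of order prime to the order
of $k$. Then $[A,k]\le J$.
\end{lemma}

\begin{proof}
Put $B=[A,k]$. In both cases $A=B\times C$, where $k$ centralizes $C$.
In the first case $C$ is the product of the simple factors outside
$B$, and in the second it is the centralizer of $k$ in $A$. So
$[B,k]=B$. Let $J=J_0\trianglelefteq\dots\trianglelefteq J_n=H$. If
$B\le J_i$ with $i>0$, then $B=[B,k]\le J_{i-1}$. Hence $B\le J$.
\end{proof}

\section{Automata with three and four states}\label{sec_small}

We first change generators, as in~\cite{VV2,SV}. For
$p\in\Sym(\{a,b,c\})$ let $\bar p$ be the automorphism of $Y^*$ that
applies $p$ to the base of every letter. All its sections equal
$\bar p$. Put $t=\overline{(a\,b)}$ and $r=\overline{(a\,b\,c)}$.
Since $t$ preserves $\chi$, formula~\eqref{eq_D} gives
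$D_1=D_0t=\overline{(b\,c)}D_0$. Hence
$\Gamma=\langle t,r,\beta\rangle$, where $\beta=\overline{(a\,c)}D_0$,
and
\[\beta t=t\beta,\qquad \pi_m(\beta)=(q_0\dots q_{m-1}),\qquad
\beta|_y=\beta t^{\chi(y)}.\]
Now put
\[s=\beta r\beta^{-1},\qquad z=rs^{-1},\qquad
\Delta=\langle t,r,s\rangle.\]
The elements $r$ and $s$ have order 3 and are inverted by $t$. The
rule for sections gives
\begin{equation}\label{eq_s}
s|_y=t^{\psi(s(y))}\,s\,t^{\psi(y)},\qquad\text{where }
\psi(y)=\chi(\beta^{-1}(y)).
\end{equation}
Here $\psi(h)=1$, $\psi(a_\eps)=\psi(b_\eps)=0$,
$\psi(c_\eps)=\eps_{m-1}$, and $\psi(q_{i,\eps})=\eps_{i-1}$ for
$i\ge1$. In particular $\Delta$ contains all sections of its elements,
$s|_h=s^{-1}$, and $z|_h=rs$.

We write $d=q_1$, $\pi=\pi_2$ and $\pi'=\pi'_2$. The following table
is immediate.
\[\begin{array}{c|cccccc}
&t&r&\beta&s&z&rs\\ \hline
\pi_1&(a\,b)&(a\,b\,c)&1&(a\,b\,c)&1&(a\,c\,b)\\
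\pi&(a\,b)&(a\,b\,c)&(c\,d)&(a\,b\,d)&(a\,d\,c)&(a\,c)(b\,d)\\
\pi'&(a\,b)&(a\,b\,c)&(a\,b)(c\,d)&(a\,d\,b)&(a\,c)(b\,d)&(a\,d\,c)
\end{array}\]
Let $V=\{1,\nu_a,\nu_b,\nu_c\}$ be the normal Klein subgroup of
$\Sym(Q_2)$, where $\nu_x(x)=d$. We record three consequences of the
formulas above.

First, $\pi_1$ is the reduction of $\pi'$ modulo $V$. For $g\in\Delta$
and $m\ge2$, the permutations $\pi_m(g)$ and $\pi'_m(g)$ are $\pi(g)$
and $\pi'(g)$ extended by the identity. So $g\in\Delta$ lies in $N$ if
and only if $\pi(g)=\pi'(g)=1$. It follows that $g^{12}\in N$, and by
induction that $g^{12^j}\in N_j$, for every $g\in\Delta$.

Second, $\langle r,s\rangle$ consists of those $g\in\Delta$ for which
$\pi(g)$ is even. Reducing $\pi$ and $\pi'$ modulo $V$ gives
homomorphisms $\theta,\theta'\colon\langle r,s\rangle\to\Z/3$ with
\[\theta(r)=\theta'(r)=\theta'(s)=1,\qquad\theta(s)=-1.\]
Thus $\pi(g)$ has order 3 exactly when $\theta(g)\ne0$, and likewise
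for $\pi'$ and $\theta'$.

Third, call $g\in\Gamma$ \emph{balanced} if $\pi(g)$ and $\pi'(g)$
have the same sign. Equivalently, $\beta$ has even exponent sum in a
word for $g$ in $t,r,\beta$. In this case all $\pi_m(g)$ and
$\pi'_m(g)$ have the same sign, and all sections of $g$ are balanced.

\begin{defin}
A \emph{chain} is a nonempty reduced word in letters of size $2$,
possibly followed by $hy$, where $y$ is a letter of size $1$.
\end{defin}

The main result of this section handles the situations in which no
commutator of coprime elements will be available.

\begin{prop}\label{prop_powers}
{\rm(a)} Let $y$ be the letter of size $1$ with base $x$. Let $k$ be
balanced, with $\pi'(k)\in V\setminus\{1,\nu_x\}$. Then $k$ fixes $y$,
and $\pi'(k|_y)$ is a $4$-cycle whose square is $\nu_x$.

{\rm(b)} Let $v$ be a chain of depth $j$ whose first letter has base
$a$. Then $\pi(z^{12^j}|_v)$ has order $3$.
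\end{prop}

We begin with some computations. When the vector $\eps$ is fixed, we
denote a letter by its base.

\begin{lemma}\label{lem_big}
Let $\eps$ have length $m\ge2$, and put $\lambda=(-1)^{\eps_0}$ and
$\mu=(-1)^{\eps_{m-1}}$. Then $z|_b=z$, and the following hold.
\begin{enumerate}
\item[\rm(a)] $\pi'((rs)^2|_a)$ has order $3$.
\item[\rm(b)] $\pi(z^3|_a)$ has order $3$ unless $\lambda=\mu=1$.
\item[\rm(c)] $\pi'(z^3|_a)$ has order $3$ if $\lambda\ne\mu$, and is
trivial if $\lambda=\mu=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq_s} we have $z|_a=rt^{\eps_0}s^{-1}$, $z|_b=z$,
$z|_c=rs^{-\mu}$ and $z|_d=rs^{-1}t^{\eps_0}$. Also $(rs)|_a=rs$ and
$(rs)|_c=rs^\mu$. Hence
\[(rs)^2|_a=rs^\mu rs,\qquad
z^3|_a=z|_c\,z|_d\,z|_a=rs^{-\mu}rs^{-1}r^\lambda s^{-1}.\]
So $\theta'((rs)^2|_a)=\mu$, $\theta(z^3|_a)=1+\lambda+\mu$ and
$\theta'(z^3|_a)=\lambda-\mu$. If $\lambda=\mu=-1$, then the equality
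$\pi(rs)=\pi(s^{-1}r^{-1})$ gives
$\pi'(z^3|_a)=\pi(rs^{-1}\cdot rs\cdot r^{-1}s)=\pi(rsrs)=1$.
\end{proof}

\begin{lemma}\label{lem_one}
For the letters of size $1$ we have $z|_b=z$, $z|_c=zt$, and
$\pi((rs)^3|_a)$ has order $3$. The permutations $\pi(zt)$ and
$\pi'(zt)$ are $4$-cycles, and $\pi'(zt)^2=\nu_c$.
\end{lemma}

\begin{proof}
Here $s|_a=s$, $s|_b=ts$ and $s|_c=st$. This gives the sections of
$z$, as well as
\[(rs)^3|_a=rts\cdot rst\cdot rs=rs^{-1}r^{-1}s^{-1}rs,\]
on which $\theta$ takes the value 2. Finally, $\pi(zt)=(a\,b\,d\,c)$
and $\pi'(zt)=(a\,d\,b\,c)$.
\end{proof}

\begin{lemma}\label{lem_transport}
If $y$ is a state of $\B_{11}$ and $g\in\Gamma_y$, then $\pi_1(g|_y)$
is conjugate to $\pi_1(g)$.
\end{lemma}

\begin{proof}
Put $\kappa_a=(b\,c)$, $\kappa_b=(a\,c)$, $\kappa_c=(a\,b)$ and
$\kappa_d=1$. We claim that for all $g\in\Gamma$ and all states $y$ of
$\B_{11}$,
\begin{equation}\label{eq_kappa}
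\pi_1(g|_y)=\kappa_{g(y)}\,\pi_1(g)\,\kappa_y^{-1}.
\end{equation}
It is enough to check generators. For $g=\bar p$ we have
$\kappa_{p(y)}=p\kappa_yp^{-1}$, so both sides equal $p$. For
$g=\beta$ both sides equal 1 when $y=a,b$, and $(a\,b)$ when $y=c,d$.
\end{proof}

We remark that, by~\eqref{eq_kappa} and the identity $g|_x(x)=g(x)$,
the 12 words $x\,y\,\kappa_y(x)$ form a $\Gamma$-invariant subset of
the 36 reduced words $xyx'$ with $x,x'$ states of $\B_1$ and $y$ a
state of $\B_{11}$. This is the failure of transitivity mentioned in
the introduction.

\begin{lemma}\label{lem_cube}
Let $y$ be a letter of size $2$ and let $yu$ be a chain of depth $2$.
Suppose that $k\in\Delta$ fixes $y$, that $\pi(k)$ has order $3$, and
that $k|_y\in N$. Then $k^3$ fixes $u$ and $\pi(k^3|_u)$ has order
$3$.
\end{lemma}

\begin{proof}
After conjugation in $\Delta$ we may assume that $y$ has base $b$. Let
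$S$ be the stabilizer of $y$ in $\langle r,s\rangle$. It contains $k$
and $z$, and $S_0=S\cap\ker\pi$ is a normal subgroup of index 3.

If $g\in\langle r,s\rangle$ fixes a letter of size 2, then its section
at this letter lies in $\langle r,s\rangle$. This is the parity
argument of~\cite{SV}: by~\eqref{eq_s}, an unpaired factor
$t^{\eps_0}$ appears exactly when the letter is moved to or from $d$,
which happens an even number of times.

Every $g\in S_0$ fixes $u$ and satisfies $g|_u\in\langle r,s\rangle$.
This has just been shown if $u$ is a letter of size 2. Let $u=hy'$
with $y'$ of size 1. Since
$\Alt(4)=\langle r,s\mid r^3,s^3,(rs)^2\rangle$, the group $S_0$ is
the normal closure of $(rs)^2$ in $\langle r,s\rangle$. The assertion
follows because $(rs)^2|_h=z^2$ and $z$ fixes all letters of size 1.

Thus $g\mapsto\theta(g|_u)$ is a homomorphism $S_0\to\Z/3$. Its
transfer is a homomorphism $\xi\colon S\to\Z/3$ such that
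\[\xi(g)=\theta(g^3|_u)\qquad\text{for }g\in S\setminus S_0.\]
We must show that $\xi(k)\ne0$. Some power of $z$ takes $u$ to a word
whose last letter has base $a$. Hence $\xi(z)\ne0$,
by~\eqref{eq_conj} together with Lemma~\ref{lem_big}(b) or
Lemma~\ref{lem_one}.

The group $\langle r,s\rangle$ is a quotient of $C_3*C_3$. It is
transitive on the four points of $Q_2$, and each of $r,s$ fixes
exactly one point. By the Kurosh subgroup theorem, a point stabilizer
in $C_3*C_3$ is isomorphic to $C_3*C_3*\Z$. So $S$ is generated by a
conjugate $r'$ of $r$, a conjugate $s'$ of $s$, and one more element.
We have $\xi(r')=\xi(s')=0$, since $r'$ and $s'$ have order 3 and lie
outside $S_0$. The sections $r'|_y$ and $s'|_y$ are conjugate in
$\Delta$ to $r|_d=r$ and $s|_c=s^{\pm1}$. Therefore the homomorphism
\[S\to(\Z/3)^3,\qquad
g\mapsto\bigl(\xi(g),\,\theta(g|_y),\,\theta'(g|_y)\bigr),\]
sends $r'$ to $\pm(0,1,1)$ and $s'$ to $\pm(0,-1,1)$. As $\xi\ne0$, it
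is onto. Since $S$ has three generators, every homomorphism
$S\to\Z/3$ factors through it, and in particular $\theta$ does. Now
$\theta(k)\ne0$, while $\theta(k|_y)=\theta'(k|_y)=0$. Hence
$\xi(k)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_powers}]
(a) We have $\pi_1(k)=1$, so $k$ fixes $y$. Conjugating by a power of
$r$, we may assume that $x=c$. The three elements $r^i\beta r^{-i}$
generate a normal subgroup of index at most 6 contained in
$\ker\pi_1$, and so they generate $\ker\pi_1$. Put
$\beta'=r\beta r^{-1}$. Since $t\beta't=r^{-1}\beta r$, we get
$\Gamma_y=\langle t,\beta,\beta'\rangle$. The sections of these
generators at $y$ are $t$, $\beta t$ and $\beta'$. Thus
\[\begin{array}{c|ccc}
g&t&\beta&\beta'\\ \hline
\pi'(g)&(a\,b)&(a\,b)(c\,d)&(a\,d)(b\,c)\\
\pi'(g|_y)&(a\,b)&(c\,d)&(a\,d)(b\,c)
\end{array}\]
All these permutations preserve the partition into the blocks
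$\{a,b\}$ and $\{c,d\}$. Write $k$ as a word in $t,\beta,\beta'$. The
exponent sum of $t$ is even, because $\pi'(k)$ is even. That of
$\beta'$ is odd, because $\pi'(k)$ interchanges the blocks. That of
$\beta$ is then odd, because $k$ is balanced. So $\pi'(k|_y)$ is an
odd permutation interchanging the blocks, that is, a 4-cycle with
square $\nu_c$.

(b) We use induction on $j$. The case $j=1$ follows from
Lemma~\ref{lem_big}(b). A chain of depth $j+1$ has the form $v'yu$,
where $v'y$ is a chain of depth $j$ and $y,u$ are as in
Lemma~\ref{lem_cube}. Put $k=z^{12^j}|_{v'y}$. Since
$z^{12^j}\in N_j$, Lemma~\ref{lem_rev} shows that $k$ fixes $y$ and
that $k|_y=z^{12^j}|_{v'}\in N$. By induction $\pi(k)$ has order 3. By
Lemma~\ref{lem_cube}, so does
$\pi(k^3|_u)^4=\pi(z^{12^{j+1}}|_{v'yu})$.
\end{proof}

\section{Family of automata generating the free products of $C_2^m$}
\label{sec_family}

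Both theorems of the introduction will be deduced from the following
one.

\begin{theorem}\label{thm_words}
No nonempty reduced word over $Y$ acts trivially on $X^*$.
\end{theorem}

Let $\Pi$ be the set of homomorphisms $\pi_m,\pi'_m$ with
$2\le m\le M$. Let $y$ be a letter with base $x$, and let
$\tau\in\{\pi_m,\pi'_m\}$. Put $\Omega(y,\tau)=Q_m\setminus\{x\}$ if
$\tau=\pi_m$ and $y$ has size $m$, and put $\Omega(y,\tau)=Q_m$
otherwise. We regard $\tau(\Gamma_y)$ as a group of permutations of
$\Omega(y,\tau)$. Let $L_i$ be the intersection of the kernels of
$\pi_m$ and $\pi'_m$ over all $m\le i$.

\begin{lemma}\label{lem_level}
The homomorphisms $\pi_m,\pi'_m$ identify $L_2/N$ with
$\prod_{m=3}^M\Alt(Q_m)^2$. For $y\ne h$ and $\tau\in\Pi$ we have
$\tau(\Gamma_y)\ge\Alt(\Omega(y,\tau))$, unless $y$ has size $1$ and
$\tau=\pi'$.
\end{lemma}

\begin{proof}
Elements of $L_2$ are balanced, so all their images are even. As
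$\Gamma/L_2$ is solvable, $L_2$ projects onto each factor. The element
$f=(rs)^2$ has $\pi_m(f)=1\ne\pi'_m(f)$. So $[f,L_2]$ lies in
$\ker\pi_m$ but not in $\ker\pi'_m$. Hence the projections have
different kernels, and the first claim follows.

Let $y$ have size $l$. The second claim is clear for $\tau=\pi_l$, and
follows from the first for $m\ge3$. For $m=2$ and $l\ge3$ it follows
from $\Gamma=\Gamma_yL_2$. The remaining cases are $l=2$, $\tau=\pi'$
and $l=1$, $\tau=\pi$. There the normal subgroup $\tau(\ker\pi_l)$ of
$\Sym(Q_2)$ contains a 3-cycle, namely $\pi'((rs)^2)$ or $\pi(z)$.
\end{proof}

\begin{defin}
Let $y\ne y'$ be states of $\B_\eps$ and let $\tau\in\Pi$. An element
$g\in N$ is \emph{separating} for $(y,y',\tau)$ if $\tau(g|_{y'})=1$
and $\tau(g|_u)$ is even for every state $u$ of $\B_\eps$.
\end{defin}

\begin{lemma}\label{lem_sep}
Let $\eps\ne0$ have length $l$. Let $B$ be the group of all
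permutations $\tau(g|_y)$, where $g$ is separating for $(y,y',\tau)$.
\begin{enumerate}
\item[\rm(a)] $B$ is nontrivial.
\item[\rm(b)] $B$ has an element of order $3$ if $l\ge2$ and
$\tau=\pi_m$ for some $m$. The same holds for every $\tau$ if
$\eps\in\{01,10\}$.
\item[\rm(c)] Let $\tau=\pi'$. If $l\ge2$, then $B\ge V$. If $l=1$ and
$y$ has base $x$, then $\nu_x\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi_l$ is onto, \eqref{eq_conj} and Lemma~\ref{lem_rev} allow
us to check each claim for a pair $(y,y')$ of our choice. We call
$\tau(g|_u)$ the \emph{value} of $g$ at $u$. Squares and commutators
of elements of $\ker\pi_l$ have even values at all states. If $l=1$,
take $g=z^6$ and $(y,y')=(c,b)$, and use Lemma~\ref{lem_one}.

Let $l\ge2$. By~\eqref{eq_s}, for $f\in\Delta$ and $i\ge2$ the section
$f|_{q_i}$ equals $f$ if $\eps_{i-1}=0$, and equals $f|_h$ if
$\eps_{i-1}=1$. We first prove (b), and show that $B$ has an element
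of order 2 when $\tau=\pi'_m$. This will also prove (a).

Suppose that $(\eps_0,\eps_{l-1})\ne(0,0)$. Then (b) follows from
Lemma~\ref{lem_big}, with $g=z^6$ and $(y,y')=(a,b)$. Let
$\tau=\pi'_m$. By Lemma~\ref{lem_big}, the value of $z^9$ is
$(a\,c)(b\,d)$ at $b$ and is trivial at $a$. It is also trivial at $c$
and $d$, since $z$ permutes $a,d,c$ cyclically. The element
$g=[z^9,(rs)^3]$ lies in $N$, because $\pi(z^9)=\pi'((rs)^3)=1$. Its
values are double transpositions at $b$ and $d$, and are trivial at
all other states. So we may take $(y,y')=(b,a)$.

Suppose that $\eps_0=\eps_{l-1}=0$. Then $l\ge3$, and there is a state
$e=q_i$ with $i\ge2$ and $\eps_{i-1}=1$. For all $f\in\Delta$ we have
$f|_a=f|_b=f$ and $f|_e=f|_h$. By Lemma~\ref{lem_level} there is
$\gamma\in L_2$ with $\pi_l(\gamma)=(b\,e)(c\,d)$ and with trivial
image under every other member of $\Pi$. Then $[f,\gamma]\in N$ for
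all $f\in\ker\pi_l$. If $\tau=\pi_m$, the value of
$g=[(rs)^2,\gamma]^2$ has order 3 at $e$ and is trivial at $a$. Let
$\tau=\pi'_m$. The value of $z^3$ is trivial at $e$, so
$f=[z^3,\gamma]$ has value $(a\,c)(b\,d)$ at $b$. The value of
$(rs)^2$ is $(a\,c\,d)$ at $b$ and is trivial at $e$. So the value of
$g=[f,(rs)^2]\in N$ has order 2 at $b$ and is trivial at $e$.

It remains to prove (c) for $l\ge2$. We have shown that
$B\cap V\ne1$. The group $B$ is normalized by $\pi'(f|_y)$ for every
$f\in\ker\pi_l$, and by Lemma~\ref{lem_big}(a) one of these
permutations has order 3. Hence $B\ge V$.
\end{proof}

We now attach a subgroup $I(w)\le\Gamma$ to each reduced word $w$. Put
\[I(\varnothing)=\Gamma,\qquad I(wh)=I(w)|_h,\qquad
I(wy)=(I(w)\cap N)|_y\quad(y\ne h).\]
Induction and Lemma~\ref{lem_rev} show that $I(wy)$ is subnormal in
$\Gamma_y$ and that $I(wyh)$ is subnormal in $\Gamma_{hy}$. Indeed, if
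$I(w)$ is subnormal in a group containing $N$, then $I(w)\cap N$ is
subnormal in $N$, and hence in $\Gamma_y$. If $w$ has positive depth,
then every element of $I(w)$ has the form $g|_w$ with $g\in N$, and so
is balanced. If $v$ has depth $j$, then
$I(wv)\ge(I(w)\cap N_j)|_v$.

\begin{lemma}\label{lem_step}
Let $wv$ be reduced, where $v$ has depth $j$ and ends with $y\ne h$.
Let $\tau\in\Pi$ and $\Omega=\Omega(y,\tau)$. Let $g\in N_j$ be such
that $\tau(g|_u)$ is even for every $u$ in the $\Gamma$-orbit $O$ of
$v$. Let $k\in I(w)$ and put $\omega=\tau([g,k]|_v)$.
\begin{enumerate}
\item[\rm(i)] If $|\Omega|\ge5$, then $\omega\in\tau(I(wv))$.
\item[\rm(ii)] If $|\Omega|\le4$, $k$ is a $2$-element modulo
$N_{j+1}$, and $\omega$ has order $3$, then $\tau(I(wv))$ has an
element of order $3$.
\item[\rm(iii)] If $|\Omega|\le4$, $k$ is a $3$-element modulo
$N_{j+1}$, and $\tau(g|_u)^2=1$ for all $u\in O$, then
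$\omega\in\tau(I(wv))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ consist of those $f\in N_j$ for which all $\tau(f|_u)$,
$u\in O$, are even. Let $U_1$ consist of those for which all these
permutations are trivial. If $|\Omega|\le4$, let $U_2$ consist of
those $f\in U$ for which they all have order at most 2.
By~\eqref{eq_conj}, these are normal subgroups of $\Gamma$ lying
between $N_{j+1}$ and $N_j$.

If $|\Omega|\ge5$, then $U/U_1$ embeds in a product of copies of
$\Alt(\Omega)$. By Lemma~\ref{lem_level} each projection has normal
image, so $U/U_1$ is a direct product of non-abelian simple groups. If
$|\Omega|\le4$, then $U/U_2$ is an abelian 3-group and $U_2/U_1$ is an
abelian 2-group.

The group $I(w)$ is subnormal in a group containing $N$. Apply
Lemma~\ref{lem_subnormal} to $A=U/U_1$, $U/U_2$ and $U_2/U_1$ in cases
(i), (ii) and (iii) respectively. It shows that $[g,k]$ is congruent
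to an element of $I(w)\cap N_j$ modulo $U_1$, $U_2$ and $U_1$
respectively. Now take sections at $v$.
\end{proof}

We compute $\omega$ in two ways:
\begin{equation}\label{eq_omega}
\omega=\begin{cases}
\tau(g|_v)&\text{if }\tau(g|_{k^{-1}(v)})=1,\\
[\tau(g|_v),\tau(k|_v)]&\text{if }k(v)=v.
\end{cases}
\end{equation}
Suppose that the image of $k$ under a member of $\Pi$ has prime order
$p$. Then some power of $k$ has the same image and is a $p$-element
modulo $N_{j+1}$. Below we always replace $k$ by such a power.

\begin{lemma}\label{lem_main}
Let $wy$ be a reduced word, where $y\ne h$ has base $x$, and let
$I=I(wy)$.
\begin{enumerate}
\item[\rm(A)] $\tau(I)\ge\Alt(\Omega(y,\tau))$ for every
$\tau\in\Pi\setminus\{\pi'\}$.
\item[\rm(B)] $\pi'(I)\ge V$ if $y$ has size at least $2$, and
$\nu_x\in\pi'(I)$ if $y$ has size $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the length of $wy$. Put $J=I(w)$. If $w$ is empty
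or equal to $h$, then $J=\Gamma$. Otherwise the induction hypothesis
describes the images of $J$, with $\pi_m$ and $\pi'_m$ interchanged
when $w$ ends with $h$.

The group $\tau(I)$ is subnormal in $\tau(\Gamma_y)$. So by
Lemma~\ref{lem_level}, to prove (A) it suffices to show that $\tau(I)$
is nontrivial when $|\Omega(y,\tau)|\ge5$, and has an element of order
3 when $|\Omega(y,\tau)|\le4$. In the latter case $\tau$ is $\pi$ or
$\pi_3$.

\smallskip
\emph{Words ending with a chain.} We first prove (A) for $\tau=\pi$
when $wy$ ends with a chain. Write $wy=w_0v$, where $v$ is the longest
such chain, and let $j$ be its depth. The word $w_0$ does not end with
a letter of size 2. So by induction there is $k\in I(w_0)$ with
$\pi(k)\in V\setminus\{1\}$. The first letters of $v$ and $k^{-1}(v)$
then have different bases. Choose $\gamma\in\Gamma$ such that
$\pi(\gamma)$ sends $a$ and $b$ to these bases, in this order, and put
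$g=\gamma z^{2\cdot12^j}\gamma^{-1}$. This is the square of an element
of $N_j$, so it satisfies the evenness condition of
Lemma~\ref{lem_step}. By Proposition~\ref{prop_powers}(b), $\pi(g|_v)$
has order 3. On the other hand $g|_{k^{-1}(v)}\in N$, because $z$
fixes $b$, $z|_b=z$ and $z^{12^j}\in N_j$. By~\eqref{eq_omega} and
Lemma~\ref{lem_step}(ii), $\pi(I)$ has an element of order 3.

\smallskip
In the rest of the proof Lemma~\ref{lem_step} is applied with $v=y$.
Whenever $k\in J$ moves $y$, we take $g$ to be separating for
$(y,k^{-1}(y),\tau)$. Then $\omega$ can be any element of the group
$B$ of Lemma~\ref{lem_sep}. If $\tau=\pi'$ and $\omega\in V$, we
replace $g$ by $g^3$. This keeps $\omega$ and ensures the condition on
$g$ in (iii).

\smallskip
\emph{Case 1: $y$ has size $l\ge3$.} Since $wy$ is reduced, $\pi_l(J)$
contains the alternating group on a set of at least four points that
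includes $x$. So $x$ is moved both by an element of order 2 and by an
element of order 3 of $\pi_l(J)$. With the former, (i) and (ii) give
(A). With the latter, (iii) gives (B).

\smallskip
\emph{Case 2: $y=x_\eps$ has size $2$.} The word $wy$ ends with a
chain, so (A) holds for $\tau=\pi$. By induction $\pi(J)$ moves $x$,
so (i) gives the rest of (A). If a 3-cycle in $\pi(J)$ moves $x$, then
(iii) gives (B).

Suppose that there is no such 3-cycle. Then $w=w'y'h$ for some letter
$y'$. By induction $\pi(J)$ contains a nontrivial element of $V$, and
$\pi'(J)$ contains a 3-cycle. The group $\pi(J)$ has no 3-cycle at
all, since otherwise it would contain $\Alt(Q_2)$.

If $\eps\in\{01,10\}$, take $k\in J$ with $\pi(k)\in V\setminus\{1\}$.
By Lemma~\ref{lem_sep}(b) and (ii), $\pi'(I)$ has an element of order
3. It is subnormal in $\pi'(\Gamma_y)\ge\Alt(Q_2)$, so it contains
$V$.

If $\eps=11$, take $k\in J$ with $\pi'(k)$ of order 3. As $k$ is a
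3-element modulo $N_2$, we have $\pi(k)=1$, so $k$ fixes $y$. By
Lemma~\ref{lem_transport}, $\pi'(k|_y)$ is a 3-cycle. By
Lemma~\ref{lem_sep}(c) we may choose $g$ as in (iii) so that
$\pi'(g|_y)$ is any given element of $V$. Then
$\omega=[\pi'(g|_y),\pi'(k|_y)]$ also runs over $V$, and (iii) gives
(B).

\smallskip
\emph{Case 3: $y$ has size $1$.} Suppose first that $w=w'y'h$ with
$y'$ of size 2. Then $wy$ ends with a chain, so (A) holds for
$\tau=\pi$. By induction there is $k\in J$ with $\pi'(k)$ of order 3.
Then $\pi_1(k)$ is a 3-cycle, so $k$ moves $y$. Now (i) gives the rest
of (A), and (iii) gives (B).

For every other $w$ there is a balanced $k\in J$ with
$\pi'(k)\in V\setminus\{1,\nu_x\}$. Indeed, if $J=\Gamma$, we can find
$k$ in $\Delta$. If $w$ ends with a letter of size 1, then its base
$x'$ differs from $x$, and $\nu_{x'}\in\pi'(J)$. In the remaining
cases $\pi'(J)\ge V$. By Proposition~\ref{prop_powers}(a), $k$ fixes
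$y$ and $\pi'(k|_y)$ is a 4-cycle with square $\nu_x$. Since $k|_y$ is
balanced, $\tau(k|_y)$ is odd for every $\tau\in\Pi$. We use the
second line of~\eqref{eq_omega}.

For $\tau=\pi$ take $g=(rs)^6\in N$. Since $rs$ permutes the letters
$u$ of size 1 cyclically, Lemma~\ref{lem_one} shows that each
$\pi(g|_u)$ has order 3. The commutator of a 3-cycle with an odd
element of $\Sym(Q_2)$ has order 3, so (ii) applies. Now let
$\tau\in\{\pi_m,\pi'_m\}$ with $m\ge3$. The permutations $\tau(g|_y)$,
with $g$ as in Lemma~\ref{lem_step}, form a subgroup of $\Alt(Q_m)$.
It is nontrivial by Lemma~\ref{lem_sep}(a) and normal by
Lemma~\ref{lem_level}, so it equals $\Alt(Q_m)$. Hence some element of
it does not commute with $\tau(k|_y)$, and (i) applies. This proves
(A).

For $m\le3$, the permutations $\pi_m(k)$ and $\pi'_m(k)$ are even and
have degree at most 5. Hence $k^{30}\in J\cap L_3$, and
$\pi'(k^{30}|_y)=\nu_x$. The group $J$ is subnormal in a group $H$ of
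the form $\Gamma$, $\Gamma_{y'}$ or $\Gamma_{hy'}$. By
Lemma~\ref{lem_level}, $(H\cap L_3)/N$ is a direct product of
alternating groups of degree at least 5. So its subnormal subgroup
$(J\cap L_3)/(J\cap N)$ is perfect. The homomorphism
$f\mapsto\pi'(f|_y)$ takes values in a solvable group, and therefore
has the same image on $J\cap N$ as on $J\cap L_3$. Thus
$\nu_x\in\pi'(I)$, which is (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_words}]
The word $h$ acts nontrivially. Any other nonempty reduced word $w$
has positive depth, and $I(w)\not\le N$ by Lemma~\ref{lem_main} and
the equality $N|_h=N$. So there is $g\in N$ with $g|_w\notin N$. In
particular $g|_w\ne g$. By Proposition~\ref{prop_crit}, $w$ acts
nontrivially on $X^*$.
\end{proof}

The nonempty reduced words over $Y$ are the normal forms of the
nontrivial elements in the free product of $\langle h\rangle$ and of
$m+2$ copies of $C_2^m$ for each $m\le M$. Since $M$ is arbitrary,
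Theorem~\ref{thm_all} follows. In particular, for $\eps\ne0$ the $m+3$
involutions $h$ and $x_\eps$, $x\in Q_m$, generate their free product.
The elements $hx_\eps$ form a free basis of its subgroup of words of
even length (compare~\cite{VV2}). They are the states of $\A_\eps$, so
Theorem~\ref{thm_single} is proved as well.

\end{document}
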